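\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SW}{\mathcal{SW}}

\begin{document}

\title[Twisted fiber sums]{Twisted fiber sums with the same Seiberg-Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park and Yun's theorem that arbitrarily many homeomorphic, mutually nondiffeomorphic symplectic $4$-manifolds can share their Seiberg-Witten invariants. The proof varies the framing in a single fiber sum with a K3 surface, and it yields an infinite family for every nontrivial cyclic fundamental group of odd order.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in Seiberg-Witten theory is how much of the smooth structure of a $4$-manifold the invariants remember. When the fundamental group is nontrivial, they can miss information which is visible in a finite cover. Fintushel and Stern~\cite{FS99} used this covering method to distinguish two homeomorphic symplectic $4$-manifolds with equal Seiberg-Witten invariants. Park and Yun~\cite[Theorem 1.1]{PY} then obtained $n$ such manifolds for every $n>0$.

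Both papers start from fibered $2$-bridge knots with a common Alexander polynomial, and they separate the universal covers by the Alexander polynomials of dihedral covering links. In~\cite{PY} this requires a recursive family of knots, a delicate count of linking numbers, and an argument with the Torres condition and the Hosokawa polynomial. Each family is finite, and its fundamental group grows with $n$.

In this article we keep the covering method but use no knots or links. We prove the following theorem, which gives that of Park and Yun on taking any $n$ members of the family.

\begin{thm}\label{thm:main}
For each odd integer $p\ge 3$, there are mutually nondiffeomorphic closed symplectic $4$-manifolds $X_0, X_1, X_2, \dots$ with fundamental group $\Z_p$, any two of which are related by an orientation-preserving homeomorphism identifying their Seiberg-Witten invariants.
\end{thm}

The manifold $X_k$ is the fiber sum of a K3 surface and a free quotient $(S^2\times T^2)/\Z_p$, with the framing twisted $2k$ times. The twist adds $2k$ copies of a rim torus to the class of the K3 fiber. This rim torus bounds in $X_k$, so the Seiberg-Witten invariant does not change. Its lifts do not bound in the universal cover, so the basic classes of the cover determine $k$.

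We rely on three general results: Gompf's symplectic sum, Taubes' product formula with the standard invariants of elliptic surfaces, and Boyer's extension theorem. The last two take the place of the surgery formulas and the Hambleton-Kreck classification which underlie~\cite{FS99, PY}. The rest is elementary algebraic topology.

The freedom to twist the framing is part of Gompf's construction~\cite{Go}. Hamilton~\cite{Ha} showed that, for sums of simply connected elliptic surfaces, it can put rim tori into the canonical class. Divisibility of basic classes is a familiar way to distinguish fiber sums, see for example~\cite{EP}, and quotients of equivariant fiber sums are distinguished by their covers in~\cite{BSS}. What we add is a quotient in which the effect of the twist on the Seiberg-Witten invariant disappears.

\section{Preliminaries}

Homology has integer coefficients. We write $S^1=\R/\Z$ and use coordinates $(x,y)$ on $T^2=S^1\times S^1$.

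\subsection{A twisted fiber sum}

Let $E(n)$ be the simply connected, relatively minimal elliptic surface with a section and Euler characteristic $12n$, so that $E(2)$ is a K3 surface~\cite[Chapter 3]{GS}. Trivialize the fibration of $E(2)$ as $D^2\times T^2$ near a regular fiber, and put
\[
V=E(2)\setminus \operatorname{int}(D^2\times T^2).
\]
We use coordinates $(\theta,x,y)$ on $\partial V=S^1\times T^2$ and write $F=[\{0\}\times T^2]\in H_2(V)$. The manifold $V$ is spin. It is simply connected because a section provides a disk bounding the meridian of the fiber. Hence
\begin{equation}\label{eq:V}
H_3(V,\partial V)=0, \qquad H_2(V,\partial V)\cong\operatorname{Hom}(H_2(V),\Z) \text{ is free}.
\end{equation}

A symplectic sum may be formed with any orientation-reversing isomorphism of the normal bundles, once the two surfaces are scaled to have equal area. We need the following case.

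\begin{thm}[{\cite[Theorem 1.4]{Go}}]\label{thm:Gompf}
Suppose that $Y$ is a closed symplectic $4$-manifold and $D\times T^2\subset Y$ is an oriented tubular neighborhood of a symplectic torus, where $D$ is a disk. For any $a\in\Z$, the manifold obtained by gluing $V$ to $Y\setminus\operatorname{int}(D\times T^2)$ by $(\theta,x,y)\mapsto(ay-\theta,x,y)$ is symplectic.
\end{thm}

\subsection{A product formula}

For a closed oriented $4$-manifold $X$ with $b^+>1$, write
\[
\SW_X=\sum_{\mathfrak s} SW_X(\mathfrak s)\, e^{PD(c_1(\mathfrak s))}\in\Z[H_2(X)],
\]
where $\mathfrak s$ runs over the spin$^c$ structures. The classes with nonzero coefficient are the \emph{basic classes}. The overall sign depends on a choice of homology orientation. If $H_1(X)$ has no $2$-torsion, as for every closed manifold whose invariant we use, then $c_1(\mathfrak s)$ determines $\mathfrak s$. In that case $\SW_X$ records the invariant of each spin$^c$ structure separately.

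Now let $M$ be a compact connected oriented $4$-manifold bounded by $3$-tori, and let $\varpi\in H^2(M;\R)$ be nonzero on each of them. Taubes~\cite{Ta} defines a formal series
\[
\SW_M=\sum_{z\in H_2(M)} a_z e^z, \qquad a_z\in\Z,
\]
which up to sign depends only on $(M,\varpi)$. For each $c\in\R$, only finitely many $z$ with $\varpi(z)\le c$ have $a_z\ne0$. Series with this property form a ring, in which $e^z-e^{-z}$ is invertible whenever $\varpi(z)\ne 0$.

On $V$ we fix the restriction $\varpi_V$ of a class on $E(2)$ which takes the value $1$ on the fiber. Thus $\varpi_V|_{\partial V}=[dx\wedge dy]$.

\begin{thm}[{\cite[Theorem 1.1]{Ta}; see also \cite[Section 3]{Ni}}]\label{thm:Taubes}
Suppose that a closed oriented $4$-manifold $X$ with $b^+>1$ is cut into pieces $M_0,\dots,M_r$ by disjoint separating $3$-tori, and that $\varpi\in H^2(X;\R)$ is nonzero on each of these tori. Give each piece the restriction of $\varpi$, and let $\iota_j:M_j\to X$ be the inclusion. Then
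\[
\SW_X=\pm\prod_{j=0}^r(\iota_j)_*\SW_{M_j}.
\]
\end{thm}

We also use the standard values
\begin{equation}\label{eq:values}
\SW_V=\pm(e^F-e^{-F}),\qquad \SW_{E(n)}=\pm(e^F-e^{-F})^{n-2}\quad(n\ge2),
\end{equation}
where $F$ is the fiber class in $H_2(V)$ and $H_2(E(n))$ respectively. See~\cite[Section 1]{Ta} and~\cite{Pa} for the first and~\cite{FS97} for the second.

\subsection{An extension theorem}

Let $i:\partial V\to V$ be the inclusion and let $\partial:H_2(V,\partial V)\to H_1(\partial V)$ be the boundary map. By~\eqref{eq:V}, an automorphism $\Lambda$ of $H_2(V)$ has an adjoint $\Lambda^*$ on $H_2(V,\partial V)$. Boyer's theorem on simply connected spin $4$-manifolds with connected boundary reads as follows for $V$.

\begin{thm}[{\cite[Theorem 0.7 and Proposition 0.8]{Bo}}]\label{thm:Boyer}
Suppose that $f$ is an orientation-preserving diffeomorphism of $\partial V$ which preserves the spin structure induced from $V$. If there is an isometry $\Lambda$ of the intersection form on $H_2(V)$ with
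\[
\Lambda\, i_*=i_*f_* \qquad\text{and}\qquad f_*\,\partial\,\Lambda^*=\partial,
\]
then $f$ extends to a homeomorphism of $V$.
\end{thm}

\begin{lem}\label{lem:extend}
For each integer $k$, the map $f_k(\theta,x,y)=(\theta-2ky,x,y)$ extends to a homeomorphism of $V$.
\end{lem}

\begin{proof}
The map $f=f_k$ is linear of determinant $1$, so it fixes the translation-invariant spin structure on the $3$-torus $\partial V$. It acts trivially on $H^1(\partial V;\Z_2)$, so it fixes every spin structure.

By~\eqref{eq:V} and the exact sequence of the pair, $H_2(V)=H_2(\partial V)\oplus U$ for some subgroup $U$. The first summand pairs trivially with all of $H_2(V)$. Hence $\Lambda=f_*\oplus\mathrm{id}_U$ is an isometry with $\Lambda i_*=i_*f_*$. For $a\in H_2(V,\partial V)$ and $b\in H_2(\partial V)$, the intersection numbers satisfy
\[
(f_*\partial\Lambda^*a)\cdot f_*b=(\partial\Lambda^*a)\cdot b=a\cdot\Lambda i_*b=a\cdot i_*f_*b=\partial a\cdot f_*b .
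\]
The pairing of $H_1(\partial V)$ with $H_2(\partial V)$ is perfect, so $f_*\partial\Lambda^*=\partial$ and Theorem~\ref{thm:Boyer} applies.
\end{proof}

\section{Main Construction}

\subsection{A family of symplectic $4$-manifolds}

Fix an odd integer $p\ge3$, and let $\rho$ be a rotation of $S^2$ through $2\pi/p$. The map
\[
g(z,x,y)=(\rho(z),\,x+1/p,\,y)
\]
generates a free action of $\Z_p$ on $S^2\times T^2$ which preserves the product symplectic form. So $Y=(S^2\times T^2)/\Z_p$ is symplectic.

Choose a closed disk $D\subset S^2$ whose images $D_j=\rho^j(D)$, $1\le j\le p$, are disjoint. Then $D\times T^2$ embeds in $Y$ as a tubular neighborhood of a symplectic torus. Put
\[
P=S^2\setminus\bigcup_{j=1}^p\operatorname{int}D_j,\qquad \widehat W=P\times T^2,\qquad W=\widehat W/\Z_p=Y\setminus\operatorname{int}(D\times T^2).
\]

\begin{defn}
For each integer $k\ge0$, define $\varphi_k:\partial V\to\partial D\times T^2=\partial W$ and $X_k$ by
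\[
\varphi_k(\theta,x,y)=(2ky-\theta,\,x,\,y),\qquad X_k=V\cup_{\varphi_k}W.
\]
Let $\widehat X_k$ be the union of $\widehat W$ and $p$ copies $V_1,\dots,V_p$ of $V$, where $V_j$ is attached along $\partial D_j\times T^2$ by $g^j\circ\varphi_k$.
\end{defn}

\begin{lem}\label{lem:basic}
The manifold $X_k$ is symplectic, with $\pi_1=\Z_p$, signature $-16$ and $b^+=3$. Its universal cover is $\widehat X_k$.
\end{lem}

\begin{proof}
It is symplectic by Theorem~\ref{thm:Gompf}. The action on $\widehat W$ extends to a free action on $\widehat X_k$ which permutes the $V_j$, and the quotient is $X_k$. Since $P$ is planar, $\pi_1(\widehat W)$ is normally generated by loops in $\partial\widehat W$. These loops contract in the $V_j$, so $\widehat X_k$ is simply connected by van Kampen's theorem. Finally, the Euler characteristic and signature of $Y$ vanish, so those of $X_k$ are $24$ and $-16$. As $b_1(X_k)=0$, we get $b^+=3$.
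\end{proof}

The form $dx\wedge dy$ is defined on $\widehat W$ and $W$, and all the gluing maps preserve it. By the Mayer-Vietoris sequence, $X_k$ and $\widehat X_k$ carry classes $\varpi$ which restrict to $[dx\wedge dy]$ on $W$ or $\widehat W$, and to $\varpi_V$ on each copy of $V$. Thus Theorem~\ref{thm:Taubes} applies to both manifolds, and the invariants of their pieces do not depend on $k$.

It remains to see where the fiber class goes. In $H_2(\widehat W)$ let
\[
T=[\{\mathrm{pt}\}\times T^2],\qquad R_j=[\partial D_j\times S^1\times\{0\}],
\]
where each rim torus $R_j$ is oriented by $dx\wedge d\theta$. Since $\varphi_k(0,x,y)=(2ky,x,y)$, the fiber in $\partial V_j$ represents
\begin{equation}\label{eq:fiber}
F_j=T+2kR_j\in H_2(\widehat W).
\end{equation}

\subsection{Homeomorphisms preserving the Seiberg-Witten invariant}

\begin{lem}\label{lem:same}
For each $k\ge 0$, there is an orientation-preserving homeomorphism $h_k:X_k\to X_0$ with $(h_k)_*\SW_{X_k}=\pm\SW_{X_0}$.
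\end{lem}

\begin{proof}
We have $\varphi_k=\varphi_0\circ f_k$. So the extension of $f_k$ given by Lemma~\ref{lem:extend} and the identity of $W$ together define a homeomorphism $h_k:X_k\to X_0$. If $w_k:W\to X_k$ denotes the inclusion, then $h_k\circ w_k=w_0$.

The quotient $(P\times S^1\times\{0\})/\Z_p$ is a compact oriented $3$-manifold in $W$, and its boundary is the single torus $\partial D\times S^1\times\{0\}$. Hence each $R_j$ maps to zero in $H_2(W)$. By~\eqref{eq:fiber}, for every $k$ the fiber in $\partial V$ represents the image $\overline T\in H_2(W)$ of $T$. Theorem~\ref{thm:Taubes} and~\eqref{eq:values} now give
\[
\SW_{X_k}=\pm(w_k)_*\bigl((e^{\overline T}-e^{-\overline T})\,\SW_W\bigr).
\]
The series in parentheses is independent of $k$, so applying $(h_k)_*$ proves the lemma.
\end{proof}

\subsection{Basic classes of the universal covers}

Let $B_k\subset H_2(\widehat X_k)$ be the subgroup generated by the basic classes of $\widehat X_k$.

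\begin{lem}\label{lem:cover}
The torsion subgroup of $H_2(\widehat X_k)/B_k$ has order $2$ if $k=0$, and order $2(4k)^{p-1}$ if $k\ge1$.
\end{lem}

\begin{proof}
By excision and~\eqref{eq:V}, $H_3(\widehat X_k,\widehat W)=0$ and $H_2(\widehat X_k,\widehat W)$ is free. So $H_2(\widehat W)$ is a direct summand of the free abelian group $H_2(\widehat X_k)$. By the K\"unneth formula for $P\times T^2$, the classes $T,R_1,\dots,R_{p-1}$ are therefore part of a basis of $H_2(\widehat X_k)$, and $R_1+\dots+R_p=0$.

The manifold $\widehat X_0$ is the ordinary fiber sum of $p$ copies of $E(2)$, namely $E(2p)$, with fiber class $T$. So Theorem~\ref{thm:Taubes} and~\eqref{eq:values} give
\[
\SW_{\widehat W}\cdot(e^T-e^{-T})^p=\pm\SW_{\widehat X_0}=\pm(e^T-e^{-T})^{2p-2}.
\]
Thus $B_0$ is generated by $2T$, which settles the case $k=0$. Cancelling the invertible factor, we also get $\SW_{\widehat W}=\pm(e^T-e^{-T})^{p-2}$.

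Now let $k\ge1$. By Theorem~\ref{thm:Taubes} and~\eqref{eq:fiber},
\[
\SW_{\widehat X_k}=\pm(e^T-e^{-T})^{p-2}\prod_{j=1}^p\bigl(e^{T+2kR_j}-e^{-T-2kR_j}\bigr).
\]
The expansion has one nonzero term for each $m\in\{p-2,p-4,\dots,2-p\}$ and each $\varepsilon\in\{\pm1\}^p$, with exponent
\[
\Bigl(m+\sum_{j=1}^p\varepsilon_j\Bigr)T+2k\sum_{j=1}^{p-1}(\varepsilon_j-\varepsilon_p)R_j .
\]
All these exponents lie in the span of $2T,4kR_1,\dots,4kR_{p-1}$.

If the $\varepsilon_j$ are not all equal, the differences $\varepsilon_j-\varepsilon_p$ determine $\varepsilon$, and the coefficient of $T$ then determines $m$. Such an exponent occurs only once, so it is a basic class. For $i<p$, take $\varepsilon_i=1$ and $\varepsilon_j=-1$ for $j\ne i$. The values $m=p-2$ and $m=p-4$ give the basic classes $4kR_i$ and $4kR_i-2T$. Hence
\[
B_k=\langle 2T,\,4kR_1,\dots,4kR_{p-1}\rangle,
\]
and the torsion subgroup of the quotient is $\Z_2\oplus(\Z_{4k})^{p-1}$.
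\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, each $X_k$ is symplectic with fundamental group $\Z_p$. Fix a homology orientation of $X_0$, and choose that of each other $X_k$ so that the sign in Lemma~\ref{lem:same} is positive. Then, with $h_0=\mathrm{id}$, the homeomorphism $h_l^{-1}\circ h_k$ carries $\SW_{X_k}$ to $\SW_{X_l}$.

A diffeomorphism $X_k\to X_l$ must preserve orientation, since both signatures are $-16$. It lifts to an orientation-preserving diffeomorphism $\widehat X_k\to\widehat X_l$, which carries $B_k$ onto $B_l$. Lemma~\ref{lem:cover} then forces $k=l$.
\end{proof}

\end{document}
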